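\documentclass[preprint,aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\begin{document}

\title{Irreducible superposition solutions and the complete set of elliptic pulse trains in generic $N$-type resonant media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Superposed pulse-train solutions of the Maxwell-Schr\"odinger equations of an $N$-type medium are constructed, which no Landen transformation can turn into single cnoidal waves. They consist of two displaced waves, whose unequal weights are set by the oscillator strengths. They have four free parameters and need only one inequality between two of the strengths. A second, six-parameter family of chirped trains exists for all oscillator strengths and extends to media with any number of levels, under a linear solvability condition. Both families allow arbitrary detunings. It is then proved that, for oscillator strengths outside an explicit set of measure zero, the $N$ system has no other subluminal elliptic pulse trains involving all four levels.
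\end{abstract}

\maketitle

\noindent PACS number(s): 42.50.Md, 42.50.Hz, 42.65.Tg

\section{Introduction}

Light can cross a resonant absorber without change of shape, if the atoms return coherently all the energy they take from it. For two-level atoms this gives the pulses of self-induced transparency \cite{Mac} and their periodic counterparts \cite{Trains}, which may be chirped \cite{Matu} and have been seen in experiment \cite{Salamo}. Multi-level atoms support simultons \cite{Kono} and matched pairs of elliptic waves \cite{Hioe}. Inverse scattering and B\"acklund methods have supplied many further solutions \cite{Maim,Groves,Li}, but they rely on equal propagation constants for the different transitions. Outside the integrable cases, exact solutions have mostly been found by trial with hyperbolic or Jacobian functions. Examples for four or more levels are the pulses of Agarwal and Eberly \cite{AE} and the solitary waves of Refs.~\cite{Huang,Hioe08}.

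Panigrahi and Agarwal \cite{PA} used the cyclic identities of Khare and Sukhatme \cite{KS} to show that sums of an odd number of displaced cnoidal waves propagate in $\Lambda$ and $N$ media. Their three-term solution of the $N$ system requires the propagation constants to obey $\mu_f\geq\mu_e\geq\mu_v$ and $0.59\lesssim(\mu_e-\mu_v)/\mu_f<1$. Its modulus is fixed by the medium, so that only the width is free. As those authors observed, a generalized Landen transformation \cite{Landen} converts each of their sums into a single cnoidal wave. Other sums of elliptic functions have since been found for nonlinear Schr\"odinger, $\phi^4$ and related models \cite{Saxena}. To our knowledge, it has remained open whether the $N$ system has superposition solutions that are not single waves in disguise, and what the totality of its elliptic trains is. The effect of detunings was also left open in Ref.~\cite{PA}.

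In this paper we answer these questions. We first obtain chirped trains for a general level scheme, which in the $N$ system place no condition on the oscillator strengths. We then construct irreducible superpositions for every $N$ medium with $\mu_f>\mu_e$. Finally we prove that, for generic oscillator strengths, the two families exhaust the elliptic trains. The last step adapts Eremenko's idea \cite{Erem} of deducing the global form of a meromorphic solution from the uniqueness of its Laurent series.

\section{Chirped pulse trains in multi-level systems}

Consider atoms with $n$ levels, each driven transition being coupled to its own field. Relaxation and inhomogeneous broadening are neglected, as in Ref.~\cite{PA}. With $\tau=t-z/c$ and $\zeta=z$, the probability amplitudes $C_j$ and the Rabi frequencies $\Omega_{jk}=\Omega_{kj}^*$ obey
\begin{equation}\label{MS}
i\frac{\partial C_j}{\partial\tau}=\Delta_jC_j-\frac12\sum_k\Omega_{jk}C_k~,\qquad
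\frac{\partial\Omega_{jk}}{\partial\zeta}=iM_{jk}C_jC_k^*~.
\end{equation}
Sums over $k$ always run over the levels coupled to $j$, and the $\Delta_j$ are detunings. The matrix $M$ is real and antisymmetric. If $j$ is the upper and $k$ the lower level of a driven transition, $M_{jk}$ is its propagation constant, which is proportional to the oscillator strength. For uncoupled levels $M_{jk}=0$.

We seek shape-preserving waves slower than light,
\begin{equation}
C_j=\sqrt{2q\Gamma}\,c_j(X)e^{i\nu_j\tau},\qquad
\Omega_{jk}=2\Gamma w_{jk}(X)e^{i(\nu_j-\nu_k)\tau},\qquad X=\Gamma\tau-q\zeta~,
\end{equation}
with $q,\Gamma>0$. Equations (\ref{MS}) become
\begin{equation}\label{red}
c_j'=-i\delta_jc_j+i\sum_kw_{jk}c_k~,\qquad w_{jk}'=-iM_{jk}c_jc_k^*~,
\end{equation}
where $\delta_j=(\Delta_j+\nu_j)/\Gamma$. A solution with any real $\delta_j$ thus serves for all detunings, the frequency offsets being $\nu_j=\Gamma\delta_j-\Delta_j$. The sum ${\cal S}=\sum_j|c_j|^2$ is constant. Normalization of the probability gives $2q\Gamma{\cal S}=1$, which only fixes the velocity:
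\begin{equation}\label{vel}
\frac1{v_g}=\frac1c+\frac1{2\Gamma^2{\cal S}}~.
\end{equation}

Our building blocks are Hermite's solutions of the Lam\'e equation \cite{WW}. Let $0<m<1$ and $u=m\sn^2(X,m)$, so that $u'^2=4Q(u)$ with $Q(u)=u(m-u)(1-u)$. A {\it point} will mean a real pair $(a,b)$ with $b^2=-Q(a)$; hence either $a\leq0$ or $m\leq a\leq1$. To each point we attach the function
\begin{equation}
\psi=|u-a|^{1/2}\exp\Big(ib\int_0^X\frac{dX}{u-a}\Big)\qquad(b\neq0)~,
\end{equation}
and for $b=0$, that is $a=0,m,1$, we take $\psi=\sqrt m\sn X$, $\sqrt m\cn X$, $\dn X$, respectively. In all cases
\begin{equation}\label{Lame}
|\psi|^2=|u-a|~,\qquad \frac{\psi'}{\psi}=\frac{u'/2+ib}{u-a}~,\qquad \psi''=(2u+a-1-m)\psi~.
\end{equation}
The last relation follows from the second, which gives $\psi''/\psi=[Q'(u)(u-a)-Q(u)+Q(a)]/(u-a)^2$.

Suppose that the linear equations
\begin{equation}\label{Mr}
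\sum_kM_{jk}r_k=1\qquad(j=1,\dots,n)
\end{equation}
have a real solution. Choose a point $(a_j,b_j)$ for each level, with $a_j\leq0$ if $r_j>0$ and $m\leq a_j\leq1$ if $r_j<0$, coupled levels being given different points. Then
\begin{equation}\label{I}
c_j=|r_j|^{1/2}\psi_j~,\qquad
w_{jk}=-iM_{jk}\,\frac{c_j'c_k^*-c_jc_k^{*\prime}}{a_j-a_k}
\end{equation}
solve Eqs.~(\ref{red}), provided
\begin{equation}\label{delta}
\delta_j=\sum_kM_{jk}r_k\kappa_{jk}~,\qquad \kappa_{jk}=\frac{b_j+b_k}{a_j-a_k}~.
\end{equation}

To verify this, note that $w_{kj}=w_{jk}^*$, and that the field equation follows at once from the last of Eqs.~(\ref{Lame}). Our choice of points makes $|c_k|^2=r_k(u-a_k)$. Therefore
\begin{equation}\label{key}
iw_{jk}c_k=M_{jk}r_kc_j\,\frac{u-a_k}{a_j-a_k}
\left[\frac{u'/2+ib_j}{u-a_j}-\frac{u'/2-ib_k}{u-a_k}\right]
=M_{jk}r_k\,(c_j'+i\kappa_{jk}c_j)~.
\end{equation}
Summing over $k$ and using Eqs.~(\ref{Mr}) and (\ref{delta}) gives the equation for $c_j$. If $a_k=a_j$ and $b_k=-b_j\neq0$, the formulas are understood as limits. These exist, since the numerators of $w_{jk}$ and $\kappa_{jk}$ are analytic in $a_k$ and vanish there.

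The family (\ref{I}) has $n+2$ free parameters, namely $\Gamma$, $m$ and the $a_j$. Antisymmetry of $M$ gives $\sum_jr_j=0$, so the velocity follows from ${\cal S}=-\sum_jr_ja_j$. A level is empty only if its $r_j$ vanishes. For one transition, Eq.~(\ref{I}) is the classical elliptic solution of the three-wave equations \cite{ABDP}, and the members with all $b_j=0$ are cnoidal waves of the familiar kind. The new feature is that any number of transitions can be locked together with an independent chirp parameter for each level.

Equation (\ref{Mr}) is the only condition on the medium. For the $\Lambda$ system it demands equal propagation constants, as found in Ref.~\cite{PA}. Suppose instead that the levels can be grouped in disjoint coupled pairs and that the scheme has no closed loop. The pairing is then unique, and $\det M$ is the product of the squared constants of the pairs. Hence the trains exist for {\it all} oscillator strengths; this covers every chain with an even number of levels. If a pairing exists and there are loops, as in the double-$\Lambda$ scheme, $\det M$ is a nonzero polynomial and the trains exist for almost all strengths.

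\section{Superposed pulse trains of the $N$ system}

We label the levels $v,i,e,f$ of Ref.~\cite{PA} by $1,2,3,4$. The fields are $\Omega_v=\Omega_{12}$, $\Omega_e=\Omega_{32}$ and $\Omega_f=\Omega_{34}$, with $M_{12}=\mu_v$, $M_{32}=\mu_e$ and $M_{34}=\mu_f$. Writing $\alpha=\mu_e/\mu_v$ and $\beta=\mu_e/\mu_f$, one finds from Eq.~(\ref{Mr})
\begin{equation}\label{r}
r_1=\frac{\beta-1}{\mu_v}~,\quad r_2=\frac1{\mu_v}~,\quad r_3=-\frac1{\mu_f}~,\quad r_4=\frac{1-\alpha}{\mu_f}~.
\end{equation}
After a Landen transformation, the sums of Ref.~\cite{PA} are members of the family (\ref{I}) with $(a_1,a_2,a_3,a_4)=(1,0,1,m)$ or $(m,0,m,1)$. These choices need $r_1,r_4\leq0$, which explains the ordering $\mu_f\geq\mu_e\geq\mu_v$. The further link between the modulus and the oscillator strengths arises there from setting the coefficient of the sum in $C_i$ equal to one.

We now construct superpositions that lie outside the family (\ref{I}). Let $K$ and $iK'$ be the usual quarter periods, and put
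\begin{equation}
D=\dn X~,\qquad \hat D=\dn(X+K)=\frac{\sqrt{1-m}}{D}~,\qquad S=\frac{D'}{D}~.
\end{equation}
These functions satisfy
\begin{equation}\label{S}
S'=\hat D^2-D^2~,\qquad S^2=2-m-D^2-\hat D^2~,\qquad S'+S^2=2u-m~.
\end{equation}
Take a point $(a,b)$ with $m\leq a<1$, set $g=\sqrt{1-a}$, and define $\hat\psi=(i/g)(\psi'-S\psi)$. Equations (\ref{Lame}) and (\ref{S}), with $u'/2=-SD^2$, give
\begin{equation}\label{pair}
\psi'-S\psi=-ig\hat\psi~,\qquad \hat\psi'+S\hat\psi=-ig\psi~,
\end{equation}
\begin{equation}\label{bil}
|\psi|^2=D^2-g^2~,\qquad \psi^*\hat\psi=\frac bg+igS~,\qquad |\hat\psi|^2=\hat D^2-g^2~.
\end{equation}
The last of these follows from the other two, because $b^2/g^2+g^2S^2=(D^2-g^2)(\hat D^2-g^2)$. For $a=1$ we take $\psi=D$ and $\hat\psi=\hat D$. The same relations then hold with $g=0$, if $b/g$ is read as $\sqrt{1-m}$.

Up to a constant phase, $\hat\psi$ is the displaced wave $\psi(X+K)$. Indeed, the two have the same modulus, and ${\rm Im}(\hat\psi^*\hat\psi')={\rm Im}(\psi^*\psi')=-b$. This is the known self-isospectrality of the Lam\'e potential \cite{DF}.

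Assume only that $\mu_f>\mu_e$, and let
\begin{equation}\label{A}
A=\pm\sqrt{1-\frac{\mu_e}{\mu_f}}~,\qquad h=\frac g2\Big(A+\frac1A\Big)~,\qquad \lambda=\frac g2\Big(A-\frac1A\Big)~.
\end{equation}
The superposed solution is
\begin{equation}\label{II}
\begin{aligned}
c_1&=\mu_v^{-1/2}\,U e^{i(\lambda-h)X}~,& w_{12}&=-iVe^{-ihX}~,\\
c_2&=\mu_v^{-1/2}(S+i\lambda)e^{i\lambda X}~,\qquad& w_{32}&=-i\sqrt{\alpha\beta}\,De^{-i\lambda X}~,\\
c_3&=\mu_f^{-1/2}D~,
\end{aligned}
\end{equation}
where
\begin{equation}\label{UV}
U=A\psi+\hat\psi~,\qquad V=A\psi-\hat\psi~.
\end{equation}
The functions $c_4$ and $w_{34}$ are given by Eq.~(\ref{I}), with $(a_3,b_3)=(1,0)$ and any other point $(a_4,b_4)$ allowed by the sign of $r_4$. The constants $\delta_j$ are
\begin{equation}\label{delta2}
\delta_1=2h-\lambda~,\quad \delta_2=-\lambda-2Ag~,\quad
\delta_3=\alpha\lambda+(1-\alpha)\kappa_{34}~,\quad \delta_4=-\kappa_{34}~.
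\end{equation}

There are seven equations to check. Those for $c_4$ and $w_{34}$ hold as in Sec.~II, and that for $w_{32}$ is immediate. The equation for $c_3$ follows on adding $iw_{32}c_2=\alpha(c_3'+i\lambda c_3)$ to $iw_{34}c_4=(1-\alpha)(c_3'+i\kappa_{34}c_3)$. The equations for $c_1$ and $w_{12}$ read
\begin{equation}\label{ZS}
U'+ihU=(S+i\lambda)V~,\qquad V'-ihV=(S-i\lambda)U~.
\end{equation}
In terms of $\varphi=(U+V)/2$, $\chi=(U-V)/2$ and $p_\pm=h\pm\lambda$, they become
\begin{equation}\label{phichi}
\varphi'-S\varphi=-ip_+\chi~,\qquad \chi'+S\chi=-ip_-\varphi~.
\end{equation}
Since $\varphi=A\psi$, $\chi=\hat\psi$, $p_+=gA$ and $p_-=g/A$, these are Eqs.~(\ref{pair}). Finally, the equation for $c_2$ is
\begin{equation}\label{c2}
S'+i(\lambda+\delta_2)(S+i\lambda)+V^*U+\beta D^2=0~.
\end{equation}
Equations (\ref{bil}) give $V^*U=A^2D^2-\hat D^2+2iAg(S+i\lambda)$. Hence Eq.~(\ref{c2}) reduces to $A^2+\beta=1$, which completes the verification.

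The free parameters are $\Gamma$, $m$, $a$ and $a_4$. The velocity is given by Eq.~(\ref{vel}), with
\begin{equation}
{\cal S}=\frac{2-m+\lambda^2-(1+A^2)g^2+2Ab/g}{\mu_v}+r_4(1-a_4)~.
\end{equation}
The oscillator strengths thus control the relative weight $A$ of the two constituents, while the modulus is arbitrary.

These sums have no dual description as single waves. By Eq.~(\ref{bil}),
\begin{equation}
|\Omega_v|^2=4\Gamma^2\left[A^2\dn^2X+\dn^2(X+K)\right]+{\rm const}~.
\end{equation}
Continued to complex $X$, this intensity has double poles at $iK'$ and $K+iK'$, with coefficients in the ratio $A^2<1$. The intensity of a single cnoidal wave, chirped or not and of any width and modulus, is a linear function of one $\sn^2$. It therefore has the same coefficient at all its poles.

The simplest member has $a=1$ and $b_4=0$, so that all $\delta_j$ vanish. On resonance, and for $\mu_f>\mu_e>\mu_v$, its fields are
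\begin{equation}\label{simple}
\begin{aligned}
\Omega_v&=-2i\Gamma\left[A\dn X-\dn(X+K)\right]~,\\
\Omega_e&=-2i\Gamma\sqrt{\alpha\beta}\,\dn X~,\qquad
\Omega_f=-2i\Gamma\sqrt{m(\alpha-1)}\,\sn X~.
\end{aligned}
\end{equation}
For $\mu_e<\mu_v$ the last field is replaced by $2i\Gamma\sqrt{m(1-\alpha)}\cn X$. When $A<-\sqrt{1-m}$, the peaks of $|\Omega_v|$ alternate between the two heights $2\Gamma(|A|+\sqrt{1-m})$ and $2\Gamma(1+|A|\sqrt{1-m})$.

The limit $m\to1$ shows what is being superposed. Near $X=0$, Eq.~(\ref{simple}) tends to a four-level pulse with a continuous probe, of the type of Ref.~\cite{AE}. Near $X=K$, the field $\Omega_e$ disappears and $\Omega_v$ tends to a McCall-Hahn $2\pi$ pulse. The train therefore interleaves two different solitary waves of the medium.

\section{Completeness of the solutions for the $N$ system}

We call a solution of Eqs.~(\ref{red}), regular for real $X$, an {\it elliptic train} if it has three properties. The $c_j$ and $w_{jk}$ continue to meromorphic functions of $X$. No $c_j$ vanishes identically. The populations $|c_j|^2$ continue to elliptic functions with common periods and are not all constant. This covers amplitudes built rationally from Jacobian functions of one width and modulus, with any number of terms and any weights and displacements.

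We call the medium {\it generic} if $\mu_v,\mu_e,\mu_f$ are linearly independent over the rational numbers and $(1-\alpha)(1-\beta)$ is not the square of an integer. This excludes a set of measure zero. We shall prove the following statement.

{\it In a generic $N$ medium, every elliptic train is given by Eq.~(\ref{I}) or by Eqs.~(\ref{A})--(\ref{UV}), up to the origin and scale of $X$, constant phases of the levels, and an overall phase of the atomic state. The second case occurs only if $\mu_f>\mu_e$.}

The proof has three stages. We list the possible poles, show that one kind of pole occurs exactly once per period cell, and then reconstruct the solution.

Write $\bar F(X)=[F(X^*)]^*$, so that $\bar w_{jk}=w_{kj}$. Put $P_j=c_j\bar c_j$ and $J_{jk}=w_{jk}w_{kj}/M_{jk}=-J_{kj}$. By Eqs.~(\ref{red}), no field vanishes identically, and the quantities
\begin{equation}\label{cons}
L_j=P_j-\sum_kJ_{jk}~,\qquad H=\sum_j\delta_jP_j-\sum_{j,k}\bar c_jw_{jk}c_k
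\end{equation}
are constant. The same equations give
\begin{equation}\label{id1}
P_j\Big(\frac{c_j'}{c_j}+i\delta_j\Big)=\sum_kJ_{jk}\frac{w_{kj}'}{w_{kj}}~,
\end{equation}
\begin{equation}\label{id2}
M_{12}P_2=\Big(\frac{c_1'}{c_1}+i\delta_1\Big)\frac{w_{12}'}{w_{12}}~,\qquad
w_{23}'w_{32}'=M_{23}^2P_2P_3~.
\end{equation}
The equations are invariant under the {\it exchange} $c_j\leftrightarrow\bar c_j$, $w_{jk}\to-w_{kj}$, $\delta_j\to-\delta_j$. In listing the poles we use only the rational independence of the constants, so we may also use the {\it reflection} $j\to5-j$ of the labels.

\medskip
{\it The poles.} Let $s$ be the displacement from a point where some function has a pole. Denote the pole orders of $c_j,\bar c_j,w_{jk}$ there by the integers $x_j,\bar x_j,y_{jk}$, zeros counting as negative. Whenever $y_{jk}\neq0$, the field equation gives
\begin{equation}\label{B}
y_{jk}=x_j+\bar x_k-1~,\qquad
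\frac{iw_{jk}c_k}{c_j}=-\frac{M_{jk}}{y_{jk}}\,sP_k\,[1+O(s)]~.
\end{equation}
By Eq.~(\ref{id2}) and the symmetries, $P_2$ and $P_3$ have at most double poles, and
\begin{equation}\label{C}
\lim_{s\to0}s^2M_{12}P_2=x_1y_{12}=\bar x_1y_{21}~,\qquad
\lim_{s\to0}s^2M_{43}P_3=x_4y_{43}=\bar x_4y_{34}~.
\end{equation}

Some atomic amplitude has a pole, since otherwise the fields would be regular too. By exchange, let $x_j$ be the largest of all the orders $x,\bar x$. The equation for $c_j$ requires a pole in some $w_{jk}c_k/c_j$. Then $y_{jk}\geq1$, and by Eq.~(\ref{B}) the pole of $P_k$ is at least double. Hence the highest pole order $d$ among the $J_{jk}$ is at least two. In this section a hat on $P$ or $J$ denotes the coefficient of $s^{-d}$. Equations (\ref{cons}) and (\ref{id1}), with exchange, give
\begin{equation}\label{lead}
\hat P_j=\sum_k\hat J_{jk}~,\qquad x_j\hat P_j=\sum_ky_{kj}\hat J_{jk}~,\qquad
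\bar x_j\hat P_j=\sum_ky_{jk}\hat J_{jk}~.
\end{equation}

(i) We first exclude $\hat J_{23}\neq0$ with $\hat P_3=0$. Here $y_{23}+y_{32}=d$. If both orders were nonzero, Eq.~(\ref{B}) would make $d+2$ the pole order of $P_2P_3$, which is less than $d+2$. By exchange we may therefore take $y_{32}=0$ and $y_{23}=d$. Equations (\ref{lead}) for $j=3,4$ give $y_{43}=d$, $x_4=y_{34}=0$ and $\hat P_4=-\hat J_{23}$. Equation (\ref{B}) then gives $\bar x_3=d+1$ and $x_2=0$, so Eq.~(\ref{lead}) for $j=2$ gives $y_{12}\hat J_{21}=0$.

If $\hat P_2=0$, then $\hat J_{21}\neq0$, so $\bar x_1=y_{12}=0$ and $y_{21}=d$. This contradicts $y_{21}=x_2+\bar x_1-1$. If $\hat P_2\neq0$, then $d=2$, and $y_{12}\neq0$ by Eq.~(\ref{C}). Thus $\hat J_{21}=0$ and $\hat P_4=-\hat P_2$. The leading terms of the equation for $\bar c_3$, found from the exchanged Eq.~(\ref{B}), give $6=(M_{32}-M_{34})\hat P_2$. Since $M_{12}\hat P_2$ is an integer, this contradicts rational independence.

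(ii) Let $\hat J_{23}\neq0$. By (i) and reflection, $\hat P_2\hat P_3\neq0$, so $d=2$. For $d=2$, Eq.~(\ref{id2}) gives
\begin{equation}\label{mid}
y_{23}y_{32}\hat J_{23}=M_{23}\hat P_2\hat P_3~.
\end{equation}
With Eq.~(\ref{C}), this shows that $\hat J_{23}/\hat P_2$ is a nonzero rational multiple of $\beta$, and so is irrational. But Eq.~(\ref{lead}) gives $x_2-y_{12}=(y_{32}-y_{12})\hat J_{23}/\hat P_2$. Hence $x_2=y_{12}=y_{32}$. The symmetries give likewise $\bar x_3=y_{34}=y_{32}$ and $\bar x_2=y_{21}=y_{23}=y_{43}=x_3$. Equation (\ref{B}) now reads $y_{23}=2y_{32}-1$ and $y_{32}=2y_{23}-1$. All these orders therefore equal one, and by Eq.~(\ref{B}) so do those of levels 1 and 4. The leading terms of Eqs.~(\ref{red}) reduce to Eq.~(\ref{Mr}), so $\hat P_j=r_j$. We call this a {\it full} pole.

(iii) Let $\hat J_{23}=0$. Then $\hat P_2=\hat J_{21}$ and $\hat P_3=\hat J_{34}$ are not both zero, so $d=2$. By Eq.~(\ref{mid}) exactly one of them is nonzero. By reflection, take $\hat P_2=-\hat P_1\neq0$ and $\hat P_3=\hat P_4=0$. Equation (\ref{lead}) gives $x_1=\bar x_2=y_{21}$ and $\bar x_1=x_2=y_{12}$. These are nonzero by Eq.~(\ref{C}), and as in (ii) they equal one. Thus $M_{12}\hat P_2=1$.

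Suppose an amplitude of level 3 or 4 has a pole. By exchange, let $x_j$ be the largest of the four orders involved, and let $k$ be the other of these two levels. Then $w_{jk}c_k/c_j$ is bounded: this is clear if $y_{jk}=0$, and follows from Eq.~(\ref{B}) otherwise. For $j=4$ this contradicts the equation for $c_4$. For $j=3$, the field equation gives $y_{32}=x_3$, and the equation for $c_3$ gives $x_3^2=M_{32}/M_{12}$, which is irrational. So the amplitudes of levels 3 and 4 are regular, and hence so are $w_{34}$ and $w_{43}$. The equations for $c_3,\bar c_3$ then force $w_{32},w_{23}$ to vanish, and the equations for these fields force $c_3,\bar c_3$ to vanish.

We call this a {\it partial} pole of the pair $(1,2)$; its reflection is a partial pole of the pair $(3,4)$. At either one, $J_{23}$ has at least a double zero.

\medskip
{\it Uniqueness at a full pole.} Equations (\ref{red}) and the constants (\ref{cons}) are unchanged by
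\begin{equation}\label{gauge}
c_j\to\gamma_jc_j~,\qquad \bar c_j\to\bar c_j/\gamma_j~,\qquad w_{jk}\to\gamma_jw_{jk}/\gamma_k~,
\end{equation}
for nonzero complex $\gamma_j$. We claim that $L_j$ and $H$ determine the Laurent series at a full pole, up to this transformation. The computation is that of the Kovalevskaya exponents \cite{Yoshida}.

Take two such series and use Eq.~(\ref{gauge}) to make their leading terms agree. Suppose they first differ at relative order $l\geq1$, the ratios of their $c_j,\bar c_j,w_{jk}$ being $1+\xi_js^l$, $1+\bar\xi_js^l$, $1+\eta_{jk}s^l$ to that order. With $T_{jk}=M_{jk}r_k$, Eqs.~(\ref{red}) give
\begin{equation}\label{lin}
\begin{gathered}
(1-l)\xi_j=\sum_kT_{jk}(\eta_{jk}+\xi_k)~,\qquad
(1-l)\bar\xi_j=\sum_kT_{jk}(\eta_{kj}+\bar\xi_k)~,\\
(1-l)\eta_{jk}=\xi_j+\bar\xi_k~.
\end{gathered}
\end{equation}
The rows of $T$ sum to one, so $T$ has the eigenvalues $1$ and $-1$, with eigenvectors $(1,1,1,1)$ and $(-1,1,-1,1)$. Its trace is zero and its determinant is $(1-\alpha)(1-\beta)$. The other two eigenvalues are thus $\pm\sqrt{(1-\alpha)(1-\beta)}$, which are not integers. We also have
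\begin{equation}
R\equiv r_2+r_4=-(r_1+r_3)=\frac{\mu_v+\mu_f-\mu_e}{\mu_v\mu_f}\neq0~.
\end{equation}

For $l=1$, Eqs.~(\ref{lin}) give $\xi_1=\xi_3=-\bar\xi_2=-\bar\xi_4$, together with $\sum_kT_{jk}\eta_{jk}=\bar\xi_j$ and $\sum_jT_{kj}\eta_{jk}=\xi_k$. Multiply the first sum by $r_j$ for even $j$ and the second by $r_k$ for odd $k$, and add. The $\eta_{jk}$ cancel by the antisymmetry of $M$, leaving $2R\xi_1=0$. The same argument applies with even and odd interchanged, so all $\xi_j,\bar\xi_j$ vanish. The two sums, taken successively along the chain, then give $\eta_{jk}=0$.

For $l\geq2$, elimination of $\eta_{jk}$ gives
\begin{equation}
(l-2)(l+T)(\xi+\bar\xi)=0~,\qquad (l-2+T)(\xi-\bar\xi)=0~.
\end{equation}
There is no nonzero solution for $l\geq4$. For $l=2$ one has $\bar\xi=\xi$ and $\eta_{jk}=-\xi_j-\xi_k$. The two values of $L_j$ then differ by $2r_j[(2+T)\xi]_j$, so $\xi=0$. For $l=3$ one has $\xi_j=-\bar\xi_j=-\eta_{jk}=(-1)^j\xi_2$. Since $\bar c_jw_{jk}c_k\simeq ir_jT_{jk}s^{-3}$, the two values of $H$ differ by $6iR\xi_2$, so again $\xi=0$. This proves the claim.

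It follows that translation from one full pole of a train to another acts as a transformation (\ref{gauge}). In particular it is a period of all the $P_j$.

\medskip
{\it Reconstruction.} A train has poles, because its populations are not all constant. It has a full pole, since otherwise the elliptic function $J_{23}$ would be entire and have a zero, and so would vanish identically. The full poles therefore form exactly one coset of the lattice of common periods of the $P_j$. Under these periods every amplitude and field is multiplied by a constant; we call such functions {\it multiplicative}.

The lattice and the coset are invariant under complex conjugation, and the coset avoids the real axis. For a rhombic lattice every invariant coset meets the real axis, so the lattice is rectangular. After a change of scale and origin, the periods are $2K$ and $2iK'$, and the full pole is at $iK'$, where $u\simeq s^{-2}$.

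The function $J_{23}$ has one double pole per cell, so it is linear in $u$. A partial pole is a double zero of $J_{23}$, and hence a zero of $u'$ not congruent to a real point. It can only lie at $K+iK'$, where $u=1$. It cannot belong to the pair $(3,4)$, for then $P_2=r_2(u-1)$ would be negative on the real axis. So either there is no partial pole, or there is one of the pair $(1,2)$ at $K+iK'$.

We need one classical fact. Let $F$ be multiplicative, with a simple pole at $iK'$ and no other pole in the cell, and let $F\bar F$ be elliptic. Then
\begin{equation}\label{normal}
F={\rm const}\times e^{i\lambda_0X}\psi
\end{equation}
for some real $\lambda_0$ and some point $(a,b)$. Indeed, $F'/F$ is elliptic, so $F$ has one zero $X_0$ per cell, and $F\bar F$ is a real multiple of $u-a$ with $a=u(X_0)$ real. Comparison of poles shows that $F'/F-[u'+u'(X_0)]/[2(u-a)]$ is constant. On the real axis ${\rm Re}(F'/F)=u'/[2(u-a)]$. Hence this constant and $u'(X_0)=2ib$ are imaginary, which is Eq.~(\ref{normal}).

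Suppose there is no partial pole. Then $c_j=|r_j|^{1/2}e^{i\lambda_jX}\psi_j$, up to constant phases. Since $\psi_j'/\psi_j=-1/s+O(s)$, the residue of $c_j\bar c_k$ is a nonzero multiple of $\lambda_j-\lambda_k$. For coupled levels this product is a derivative, so all $\lambda_j$ are equal and can be removed as an overall phase. The multipliers of $w_{jk}$ are not both one, since no elliptic function has a single simple pole per cell. Hence coupled levels have different points, and the integration constant in $w_{jk}$ is fixed. The train is that of Eq.~(\ref{I}).

Suppose there is a partial pole. The preceding argument still applies to $c_3$, $c_4$ and $w_{34}$, and Eq.~(\ref{normal}) applies to $w_{32}$. Both $c_3$ and $w_{32}$ vanish where $u=1$. Hence $c_3=\mu_f^{-1/2}D$, and $w_{32}\propto De^{-i\lambda X}$ for some real $\lambda$. The equation for $w_{32}$ and the value of $r_2$ then give $c_2$ and $w_{32}$ as in Eq.~(\ref{II}).

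Now define $U$ and $V$ by Eq.~(\ref{II}), with $h=(\delta_1+\lambda)/2$. They obey Eqs.~(\ref{ZS})--(\ref{c2}). By Eq.~(\ref{ZS}) they have equal multipliers, and $V/U$ tends to $1$ at $iK'$ and to $-1$ at $K+iK'$. Thus the only pole of $\varphi$ is at $iK'$, where $\varphi\bar\varphi\simeq(\beta-1)s^{-2}$. The only pole of $\chi$ is at $K+iK'$, where $\chi\bar\chi\simeq-s^{-2}$. Equation (\ref{normal}) applies to $\varphi$, while Eq.~(\ref{phichi}) gives $\varphi''=(2u-m-p_+p_-)\varphi$. Comparison with Eq.~(\ref{Lame}) yields $\lambda_0=0$ and
\begin{equation}
\varphi\propto\psi~,\qquad \varphi\bar\varphi=(\beta-1)(u-a)~,\qquad p_+p_-=1-a~.
\end{equation}

If $p_+\neq0$, then $\chi=(i/p_+)(\varphi'-S\varphi)$, and its pole gives $p_+^2=(1-\beta)(1-a)$. Since $a\leq1$, we conclude that $a<1$ and $\beta<1$. Positivity of $|\varphi|^2$ requires $a\geq m$. Put $A=p_+/g$ and choose the phase of level 1 so that $\varphi=A\psi$. Then $\chi=\hat\psi$ and $p_-=g/A$, which reproduces Eqs.~(\ref{A}) and (\ref{UV}).

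If $p_+=0$, we may take $\varphi=AD$ with $A$ real and $A^2=1-\beta>0$. The function $D\chi$ is elliptic with at most one simple pole per cell, so it is constant. Hence $p_-=0$ and $\chi=B\hat D$ with $|B|=1$. The imaginary part of Eq.~(\ref{c2}) is $\delta_2S+2A\sqrt{1-m}\,{\rm Im}B=0$, so $B=\pm1$. The sign can be absorbed in $A$ and in the phase of level 1. This is the superposed solution with $g=0$, and the proof is complete.

\section{Conclusions}

We have shown that every $N$ medium with $\mu_f>\mu_e$ carries superposed pulse trains that cannot be reduced to single cnoidal waves. Their two constituents are half an intensity period apart, and their weights are in the ratio $\sqrt{1-\mu_e/\mu_f}$. The width, the modulus and two chirp parameters are free. Chirped single trains exist in the $N$ system for all oscillator strengths, and in any level scheme for which Eq.~(\ref{Mr}) can be solved. Detunings only shift the carrier frequencies of these waves.

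For a generic $N$ medium the two families contain every elliptic train slower than light. An ansatz with more terms, other weights or other displacements can therefore give nothing further. Genericity enters only this completeness statement, and is not needed for the existence of the solutions. We have not classified the elliptic trains at the exceptional oscillator strengths, nor the travelling waves that are not elliptic. The stability of the trains and the effect of inhomogeneous broadening also remain to be studied.

\end{document}
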